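\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vx}{\vec{\xi}}
\newcommand{\vn}{\vec{n}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vA}{\vec{A}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vt}{\vec{t}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Sequences of Weak Global Isothermic Immersions:\\
Regularity, Defect Measures and Quantization.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We consider global isothermic immersions of a closed surface into $\R^m$ with bounded Willmore energy and non-degenerating conformal class. Rivi\`ere proved that, if the immersions and their weak limit are smooth, the diffuse part of the curvature defect measure is invariant along the principal directions. We remove both smoothness assumptions and we compute the atoms. We first show that every weak isothermic immersion is of class $C^{1,1/2}$, which is optimal. We then show that the atom at a point where the limit has branching order $\theta$ and the limiting quadratic differential vanishes to order $N$ has mass $4\pi\theta(\theta-N)/(N+2)$, provided that distinct zeros of the differentials do not collide there. The order $\theta$ is always even. For tori this gives a complete energy identity, with atoms of mass $8\pi j^2$, and compactness in $C^{1,\beta}$, $\beta<1/2$, below the Willmore energy $12\pi$. Examples show that the diffuse part is otherwise arbitrary and that atoms do occur on closed tori.}

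\medskip

\noindent{\bf Math. Class.} 53A05, 53C42, 35L65, 35B65, 35B44, 49Q10.

\section{Introduction to Weak Global Isothermic Immersions.}

\subsection{Isothermic surfaces and the Willmore Lagrangian.}

A surface in $\R^3$ is called isothermic if, away from its umbilic points, its curvature lines are the coordinate lines of conformal charts. Surfaces of revolution and surfaces of constant mean curvature are classical examples, and the class is preserved by M\"obius transformations. These surfaces appear in the variational theory of the Willmore Lagrangian
\[
W(\vP)=\int_\Sigma|\vec H|^2\,dvol_g
\]
as the degenerate points of the map which sends an immersion to its conformal class (see \cite{BPP}, \cite{R2} and the survey \cite{LMR}).

The compactness theory of Willmore and constrained Willmore surfaces (\cite{BR}, \cite{LR}, \cite{SW}) rests on an elliptic equation. The isothermic equation is hyperbolic, with the curvature lines as characteristics. Its solutions need not be smooth, and their curvature can oscillate as well as concentrate. The purpose of this paper is to describe these two phenomena in the natural energy class.

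\subsection{Weak global isothermic immersions and their weak limits.}

Throughout, $\Sigma$ is a closed connected oriented surface and $m\ge3$. A {\it weak conformal immersion} of an open set $U\subset\C$ is a map $\vP\in W^{2,2}_{loc}(U,\R^m)$ with
\[
\p_i\vP\cdot\p_j\vP=e^{2\la}\delta_{ij},\qquad\la\in L^\infty_{loc}(U).
\]
Then $\la\in W^{1,2}_{loc}$. Let $\vn$ be the Gauss map, $\pi_{\vn}$ the projection onto the normal space and $K$ the Gauss curvature. We use the two densities
\[
E:=|\nabla\vn|^2=e^{-2\la}\sum_{i,j}|\pi_{\vn}\p^2_{ij}\vP|^2,\qquad\K:=K\,e^{2\la}.
\]
The measures $E\,dx=|d\vn|_g^2\,dvol_g$ and $\K\,dx=K\,dvol_g$ do not depend on the conformal chart. One has (see \cite[Section 2]{KL})
\begin{equation}\label{basic}
-\Delta\la=\K,\qquad 2|\K|\le E,\qquad 4|\vec H|^2e^{2\la}=E+2\K,\qquad|\nabla^2\vP|^2=e^{2\la}(E+4|\nabla\la|^2).
\end{equation}
We also use the estimate of M\"uller and \v Sver\'ak (\cite{MS}, in the form given in \cite[Section 2.1]{KL}). If $B\Subset U$ is a disc and $\int_BE\le2\pi$, then
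\begin{equation}\label{MS}
\la=v+h\ \mbox{ on }B,\qquad\Delta h=0,\qquad\|v\|_{L^\infty(B)}+\|\nabla v\|_{L^2(B)}\le C\int_BE .
\end{equation}

A {\it weak immersion} of $\Sigma$ is a Lipschitz map whose induced metric is comparable to a smooth one and whose Gauss map is in $W^{1,2}$. It defines a complex structure on $\Sigma$, and it is a weak conformal immersion in the charts of that structure \cite{R2}.

\begin{Dfi}[\cite{R1}, \cite{R2}]
A weak conformal immersion is {\bf isothermic for} the holomorphic quadratic differential $q=f(z)\,dz^2\not\equiv0$ if
\begin{equation}\label{iso}
\Im\big(\overline f\ \pi_{\vn}\p_z^2\vP\big)=0\quad\mbox{a.e.}
\end{equation}
A weak immersion of $\Sigma$ is {\bf global isothermic} if this holds for some holomorphic quadratic differential $q\not\equiv0$ on $\Sigma$.
\end{Dfi}

Near a zero of order $N\ge0$ there is a chart in which $q$ is a positive multiple of $z^Ndz^2$. We call it a {\it normal chart}, and a {\it principal chart} if $N=0$. In a principal chart (\ref{iso}) reads $\pi_{\vn}\p^2_{12}\vP=0$. Setting
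\[
\vA_i:=e^{-\la}\,\pi_{\vn}\p_{ii}^2\vP,\qquad\mbox{we get}\qquad E=|\vA_1|^2+|\vA_2|^2,\qquad\K=\vA_1\cdot\vA_2 .
\]
Two principal charts differ by $z\mapsto cz+c'$ with $c$ real. Hence the measures $|\vA_i|^2dx$ are globally defined.

Our starting point is the following known result.

\begin{Th}[\cite{R2}, \cite{KL}; see {\cite[Lemma 1 and Theorem 2]{R1}}]\label{th-weak}
Let $\vP_k$ be weak global isothermic immersions of $\Sigma$ with $\sup_kW(\vP_k)<\infty$, whose conformal classes stay in a compact subset of the moduli space. Along a subsequence there are bi-Lipschitz homeomorphisms $f_k$ of $\Sigma$, M\"obius transformations $\Xi_k$, constant curvature metrics $g^0_k$ converging smoothly to $g^0_\infty$, and a finite set $S_0$, with the following properties.

The maps $\vx_k:=\Xi_k\circ\vP_k\circ f_k$ are weak global isothermic immersions, conformal for $g_k^0$, with $W(\vx_k)=W(\vP_k)$ and with uniformly bounded images and areas. The functions $\log|d\vx_k|_{g^0_k}$ are bounded in $L^\infty_{loc}(\Sigma\setminus S_0)$, and
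\[
\vx_k\wto\vx_\infty\quad\mbox{in }W^{2,2}_{loc}(\Sigma\setminus S_0).
\]
The limit is a weak conformal immersion of $(\Sigma\setminus S_0,g^0_\infty)$ with finite area and finite total curvature.\hfill$\Box$
\end{Th}

By \cite[Theorem 3.1]{KL}, in a conformal chart centred at any $p\in\Sigma$,
\begin{equation}\label{branch}
\la_\infty=\theta(p)\log|z|+\omega,\qquad\theta(p)\in\{0,1,2,\dots\},\qquad\omega\in C^0\cap W^{1,2}.
\end{equation}
If $\theta(p)>0$ we call $p$ a {\it branch point}. Otherwise $\vx_\infty$ is a weak conformal immersion near $p$. The Li--Yau inequality (\cite{LY}, \cite[Sections 2.2 and 3]{KL}) gives
\begin{equation}\label{LY}
W(\vx_\infty)\ge4\pi\,(\theta(p)+1).
\end{equation}

Let $\vx_k$ be isothermic for $q_k$, normalized by $\int_\Sigma|q_k|=1$. By Montel's theorem we may assume that $q_k\to q_\infty\not\equiv0$ smoothly. Equation (\ref{iso}) passes to the limit, because $\pi_{\vn_k}$ converges boundedly almost everywhere along a subsequence. Let $N(p)$ be the order of vanishing of $q_\infty$ at $p$. After a further extraction, the zeros of $q_k$ form finitely many convergent sequences, each of constant order.

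\begin{Dfi}
A point is a {\bf collision point} if it is the limit of at least two of these sequences of distinct zeros.
\end{Dfi}

A collision point has $N(p)\ge2$. So there are none if $\Sigma$ is a torus, or if $q_\infty$ has only simple zeros.

The main theorem of Rivi\`ere \cite[Theorem 3]{R1} assumes that the $\vP_k$ are smooth and that $\vx_\infty$ is smooth off a finite set. It asserts that the defect measure of $|d\vn_k|^2_{g_k}dvol_{g_k}$ consists of finitely many atoms, of undetermined masses, and of a part which has the form $\nu_1(dx_1)\,dx_2+dx_1\,\nu_2(dx_2)$ in principal charts. Smoothness enters through two conservation laws, or {\it entropies}. Their validity for weak immersions is left open in \cite[Section 2]{R1}.

\subsection{Weakly converging weak isothermic immersions - Main results.}

Our first result shows that weak isothermic immersions are more regular than their definition suggests. A general weak immersion need not be $C^1$, and its Gauss curvature is only integrable.

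\begin{Th}\label{th-reg}
Every weak global isothermic immersion is of class $C^{1,1/2}$ on all of $\Sigma$, in its conformal charts. Moreover, locally in a principal chart,
\[
|\vA_1|\le a(x_1),\quad|\vA_2|\le b(x_2)\quad\mbox{with }a,b\in L^2,\qquad K\in L^2,\qquad\la\in W^{2,2},
\]
and the entropy identities (\ref{entropy}) below hold.\hfill$\Box$
\end{Th}

Our main result is the following. No smoothness is assumed, either of the sequence or of its limit.

\begin{Th}\label{th-main}
Let $\vx_k\wto\vx_\infty$ be as in Theorem \ref{th-weak}, and let $P$ be the finite set of branch points and collision points. Along a subsequence, as Radon measures on $\Sigma$,
\begin{align}
|d\vn_k|^2_{g_k}\,dvol_{g_k}&\wto|d\vn_\infty|^2_{g_\infty}\,dvol_{g_\infty}+\nu^1+\nu^2+\sum_{p\in P}\alpha(p)\,\delta_p,\label{defect}\\
|\vec H_k|^2\,dvol_{g_k}&\wto|\vec H_\infty|^2\,dvol_{g_\infty}+\frac{\nu^1+\nu^2}4+\sum_{p\in P}\Big(\frac{\alpha(p)}4-\pi\theta(p)\Big)\delta_p,\label{defectW}
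\end{align}
where $\nu^1,\nu^2$ are nonnegative measures without atoms, and the following holds.
\begin{itemize}
\item[i)] The sequence $\vx_k$ is bounded in $C^{1,1/2}_{loc}\cap W^{2,2}_{loc}(\Sigma\setminus P)$. It converges in $C^{1,\beta}_{loc}(\Sigma\setminus P)$ for every $\beta<1/2$.
\item[ii)] Near each point which is neither a branch point nor a zero of $q_\infty$, the Gauss curvatures converge weakly in $L^2$ and, in a principal chart of $q_\infty$,
\begin{equation}\label{product}
\nu^1=\nu_1(dx_1)\,dx_2,\qquad\nu^2=dx_1\,\nu_2(dx_2)
\end{equation}
for two Radon measures $\nu_1,\nu_2$ on the line.
\item[iii)] At every $p\in P$ the order $\theta(p)$ is even and $\alpha(p)\ge4\pi\theta(p)$. If $p\in P$ is not a collision point, then
\begin{equation}\label{atom}
\alpha(p)=\frac{4\pi\,\theta(p)\,\big(\theta(p)-N(p)\big)}{N(p)+2}\qquad\mbox{and}\qquad\theta(p)\ge2N(p)+2 .
\end{equation}
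\end{itemize}
\hfill$\Box$
\end{Th}

Thus, outside collision points, curvature concentrates exactly where the limit is branched. The concentrated energy is then determined by $\vx_\infty$ and $q_\infty$.

\begin{Co}\label{co}
In the setting of Theorem \ref{th-main}:
\begin{itemize}
\item[a)] If $\Sigma$ is a torus and $\theta(p)=2j_p$, then $\alpha(p)=8\pi j_p^2$ and
\[
\lim_{k\to\infty}W(\vP_k)=W(\vx_\infty)+\frac14(\nu^1+\nu^2)(\Sigma)+2\pi\sum_{p\in P}j_p(j_p-1).
\]
\item[b)] If $\limsup_kW(\vP_k)<12\pi$, then $\vx_\infty$ is unbranched, in any genus and codimension. If in addition there is no collision point, for instance if $\Sigma$ is a torus, then there are no atoms and $\vx_k\to\vx_\infty$ in $C^{1,\beta}(\Sigma)$ for all $\beta<1/2$.\hfill$\Box$
\end{itemize}
\end{Co}

\begin{Rm}
These results are optimal in the following respects (see Section \ref{sec-ex}). The exponent $1/2$ and the integrability $K\in L^2$ cannot be improved. Every pair $(\nu_1,\nu_2)$ of nonnegative finite measures on the circle arises from smooth tori in $\R^4$. Atoms of mass $8\pi$ arise from smooth tori in $\R^3$. The proof of (\ref{atom}) is local, and on discs the formula can fail at a collision point. We do not determine the atoms at collision points, and we do not claim that $12\pi$ is sharp.
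\end{Rm}

\begin{Rm}
The entropies, and the idea of deducing (\ref{product}) from them, are due to Rivi\`ere \cite{R1}. He treats their quadratic terms by a compensated compactness argument going back to Delort \cite{De}. Here these terms converge strongly.

For constant mean curvature surfaces the Gauss equation is the sinh-Gordon equation. The case $N=0$ of (\ref{atom}) then corresponds to the relation $(m_1-m_2)^2=8\pi(m_1+m_2)$ between blow-up masses, which is also obtained from a Pohozaev identity; see \cite{OS}, and \cite{JWYZ} for the quantization of these masses. The threshold $12\pi$ appears for Willmore surfaces in $\R^3$ in \cite{LR}.
\end{Rm}

We write $Q_r=(-r,r)^2$ and $B_r=B_r(0)$. Unless otherwise indicated, constants $C$ depend at most on $m$.

\section{Entropies for Weak Isothermic Surfaces.}

The Codazzi equations transport $\vA_1$ in the $x_2$ direction and $\vA_2$ in the $x_1$ direction. At first this gives only $L^1$ bounds for their suprema along characteristics. Combining it with the Gauss equation leads to a convolution inequality with a small kernel, which upgrades $L^1$ to $L^2$.

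\begin{Prop}\label{pr}
Let $\vP$ be a weak conformal immersion of a neighbourhood of $\overline{Q_1}$ with $\pi_{\vn}\p^2_{12}\vP=0$. Set
\[
\ep^2:=\int_{Q_1}E,\qquad\delta^2:=\int_{Q_1}(E+|\nabla\la|^2),
\]
and assume that $\delta\le1/2$. Then there are $a,b\in L^2(\R)$ such that
\begin{equation}\label{ab}
|\vA_1|\le a(x_1),\quad|\vA_2|\le b(x_2)\quad\mbox{a.e. in }Q_{3/4},\qquad\|a\|_2+\|b\|_2\le C\ep .
\end{equation}
Moreover
\begin{equation}\label{W22}
\|\nabla^2\la\|_{L^2(Q_{1/2})}\le C\delta,\qquad\int_{Q_\tau}E\le C\tau\ep^2\quad\mbox{for }0<\tau\le1/2,
\end{equation}
and in $\mathcal D'(Q_{1/2})$
\begin{equation}\label{entropy}
\left\{\begin{array}{l}
\p_1\big[|\vA_2|^2+(\p_1\la)^2-(\p_2\la)^2\big]+\p_2\big[2\,\p_1\la\,\p_2\la\big]=0,\\[2mm]
\p_2\big[|\vA_1|^2+(\p_2\la)^2-(\p_1\la)^2\big]+\p_1\big[2\,\p_1\la\,\p_2\la\big]=0.
\end{array}\right.
\end{equation}
\hfill$\Box$
\end{Prop}

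\noindent{\bf Proof of Proposition \ref{pr}.} We write $(x,y)$ for $(x_1,x_2)$.

\medskip

{\bf Step 1: the Codazzi equations.} The frame $\ve_i=e^{-\la}\p_i\vP$ is in $W^{1,2}\cap L^\infty$ and satisfies
\[
\p_1\ve_1=-\p_2\la\,\ve_2+\vA_1,\quad\p_2\ve_1=\p_1\la\,\ve_2,\quad\p_1\ve_2=\p_2\la\,\ve_1,\quad\p_2\ve_2=-\p_1\la\,\ve_1+\vA_2 .
\]
The first two equations give $\p_2\vA_1=\operatorname{div}(\ve_2\nabla\la)$ in the sense of distributions. The equation $-\Delta\la=\vA_1\cdot\vA_2\in L^1$ can be tested, by mollification, against compactly supported functions in $W^{1,2}\cap L^\infty$. So we may expand the divergence, and we find
\[
\p_2\vA_1=\p_2\la\,\vA_2-(\vA_1\cdot\vA_2)\,\ve_2\ \in L^1(Q_1).
\]
Hence $\vA_1$ is absolutely continuous on almost every vertical line. Since $\vA_1\cdot\ve_2=0$, on such a line we have
\begin{equation}\label{cod}
\p_2|\vA_1|^2=2\,\p_2\la\ \vA_1\cdot\vA_2,\qquad\big|\p_2|\vA_1|\big|\le|\p_2\la|\,|\vA_2| .
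\end{equation}
The same holds with the indices exchanged.

Let $b_*(y):=\operatorname{ess\,sup}_{|x|<1}|\vA_2(x,y)|$ for $|y|<1$, extended by zero. Then
\[
b_*(y)\le\frac12\int_{-1}^1|\vA_2|\,dx+\int_{-1}^1|\p_1\la|\,|\vA_1|\,dx,\qquad\mbox{so}\qquad\|b_*\|_1\le\ep+\delta\ep\le2\ep .
\]
In the same way, $\operatorname{ess\,sup}_{|y|<1}|\vA_1(\cdot,y)|$ is integrable.

\medskip

{\bf Step 2: a convolution inequality.} Fix $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{3/4}$. Let
\[
a(x):=\operatorname{ess\,sup}_y\,(\eta|\vA_1|)(x,y).
\]
By Step 1, $a\in L^1(\R)$, and by (\ref{cod})
\begin{equation}\label{a1}
a(x)\le\int|\p_2\eta|\,|\vA_1|\,dy+\int\eta\,|\p_2\la|(x,y)\,b_*(y)\,dy .
\end{equation}
Let $\bar\la$ be the mean of $\la$ on $Q_1$ and put $u:=\eta(\la-\bar\la)$. Then
\[
\Delta u=-\eta\,\vA_1\cdot\vA_2+\sigma,\qquad\sigma:=2\nabla\eta\cdot\nabla\la+(\la-\bar\la)\Delta\eta,\qquad\|\sigma\|_2\le C\delta .
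\]
In particular $|\Delta u(x,y)|\le a(x)\,b_*(y)+|\sigma(x,y)|$.

Since $u$ has compact support, $\p_2u=\p_2\Gamma*\Delta u$ with $\Gamma=(2\pi)^{-1}\log|z|$. The key observation is that
\[
|\p_2\Gamma(x,y)|=\tfrac12\,\mathcal P_{|y|}(x),\qquad\mbox{where}\quad\mathcal P_t(x)=\frac{t}{\pi(x^2+t^2)}
\]
is the Poisson kernel, whose norm in $L^1(\R)$ is $1$ for every $t>0$. From now on $*$ denotes convolution in $x$. We obtain
\begin{equation}\label{a2}
\eta\,|\p_2\la|(x,y)\le\frac12\int b_*(t)\,(\mathcal P_{|y-t|}*a)(x)\,dt+R(x,y),
\end{equation}
where
\[
R(\cdot,y):=\frac12\int\mathcal P_{|y-t|}*|\sigma(\cdot,t)|\,dt+\big(|\p_2\eta|\,|\la-\bar\la|\big)(\cdot,y).
\]
Young's inequality for the first term, and the trace and Poincar\'e inequalities for the second, give $\|R(\cdot,y)\|_{L^2(\R)}\le C\delta$ for almost every $y$. Inserting (\ref{a2}) in (\ref{a1}), we arrive at
\begin{equation}\label{conv}
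a\le c+\mathcal N*a,
\end{equation}
with
\[
\mathcal N:=\frac12\iint b_*(y)\,b_*(t)\,\mathcal P_{|y-t|}\,dy\,dt,\qquad c:=\int|\p_2\eta|\,|\vA_1|\,dy+\int R(\cdot,y)\,b_*(y)\,dy .
\]
These functions are nonnegative and satisfy
\[
\|\mathcal N\|_1=\tfrac12\|b_*\|_1^2\le2\ep^2\le\tfrac12,\qquad\|c\|_2\le C\ep+C\delta\|b_*\|_1\le C\ep .
\]

Iterating (\ref{conv}) gives $a\le\sum_{j<J}\mathcal N^{*j}*c+\mathcal N^{*J}*a$ for every $J$. The last term tends to zero in $L^1$, because $a\in L^1$. Therefore $a\le\sum_{j\ge0}\mathcal N^{*j}*c$ almost everywhere, and $\|a\|_2\le2\|c\|_2\le C\ep$. The function $b$ is obtained symmetrically. This proves (\ref{ab}).

\medskip

{\bf Step 3: conclusion.} By (\ref{ab}), $\|\Delta\la\|_{L^2(Q_{3/4})}\le\|a\|_2\|b\|_2\le C\ep^2$. Interior elliptic estimates give the first part of (\ref{W22}). The second part follows from $E\le a(x)^2+b(y)^2$.

The first identity in (\ref{cod}) reads $\p_2|\vA_1|^2=-2\,\p_2\la\,\Delta\la$. Its right-hand side is now integrable on $Q_{1/2}$, so it holds in $\mathcal D'(Q_{1/2})$. For $\la\in W^{2,2}$ one has
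\[
2\,\p_2\la\,\Delta\la=\p_2\big[(\p_2\la)^2-(\p_1\la)^2\big]+\p_1\big[2\,\p_1\la\,\p_2\la\big].
\]
This gives the second equation of (\ref{entropy}). The first is symmetric.\hfill$\Box$

\medskip

The condition $\delta\le1/2$ can be achieved near any point by a dilation of the chart. Hence (\ref{entropy}) holds throughout any principal chart of any weak isothermic immersion.

\section{A Pohozaev Identity and a Regularity Lemma.}

We now work in a normal chart, so that zeros of $q$ are allowed. We write $r=|z|$.

\begin{Lm}\label{lm-poh}
Let $\vP$ be a weak conformal immersion of $B_1$, isothermic for $z^Ndz^2$. There is a measurable function $M$ with $0\le M\le E$ such that, for every radial $\chi\in C_c^\infty(B_1)$ which is constant near $0$,
\begin{equation}\label{poh}
\int\chi\,\big[(N+2)E-2N\K\big]\,dx=-2\int r\chi'(r)\,\big[M+2(\p_r\la)^2-|\nabla\la|^2\big]\,dx .
\end{equation}
Consequently, for $0<s<t<1$,
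\begin{equation}\label{mono}
\frac1s\int_{B_s}E\le\frac1t\int_{B_t}E+\int_{B_t\setminus B_s}\frac{|\nabla\la|^2}{|z|}\,dx .
\end{equation}
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lm-poh}.} Suppose first that $\chi$ vanishes near $0$. On the punctured disc, $w=\frac2{N+2}z^{(N+2)/2}$ is locally a principal chart, defined up to sign. Its conformal factor is $\Lambda=\la-\frac N2\log r$. In this chart (\ref{entropy}) says that the symmetric tensor
\[
T=\begin{pmatrix}|\vA_2|^2&0\\0&|\vA_1|^2\end{pmatrix}+2\,\nabla\Lambda\otimes\nabla\Lambda-|\nabla\Lambda|^2\,\mathrm{Id}
\]
is divergence free. Its trace is $|\vA_1|^2+|\vA_2|^2$.

Both $T$ and the vector field $X=\chi\,w$ are invariant under $w\mapsto-w$, so they are globally defined. A partition of unity gives $\int T:\nabla X=0$. With $w=\rho e^{i\varphi}$ we have
\[
T:\nabla X=\chi\,(|\vA_1|^2+|\vA_2|^2)+\rho\,\p_\rho\chi\,\Big[|\vA_2|^2\cos^2\varphi+|\vA_1|^2\sin^2\varphi+2(\p_\rho\Lambda)^2-|\nabla\Lambda|^2\Big].
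\]
Let $M$ be the density, in the chart $z$, of the first two terms in the bracket. Then $0\le M\le E$. Since $\rho\p_\rho=\frac2{N+2}r\p_r$, conformal invariance gives
\[
(N+2)\int\chi E\,dx+2\int r\chi'\,\big[M+2(\p_r\Lambda)^2-|\nabla\Lambda|^2\big]\,dx=0
\]
in the chart $z$. Now
\[
2(\p_r\Lambda)^2-|\nabla\Lambda|^2=2(\p_r\la)^2-|\nabla\la|^2-\frac Nr\,\p_r\la+\frac{N^2}{4r^2}.
\]
The last term contributes a multiple of $\int_0^1\chi'\,dr=0$. For the previous one we use $\int\chi'\,\p_r\la\,dx=\int\nabla\chi\cdot\nabla\la\,dx=\int\chi\K\,dx$. This proves (\ref{poh}) when $\chi$ vanishes near $0$.

In general, cut $\chi$ off at a scale $s\to0$. The resulting error is at most $C(N,\chi)\int_{B_{2s}}(E+|\nabla\la|^2)$, which tends to zero.

Let $I(r)=\int_{B_r}E$ and $L(r)=\int_{B_r}|\nabla\la|^2$. By (\ref{basic}), $(N+2)E-2N\K\ge2E$. Letting $\chi$ approach the characteristic function of $B_r$, we get
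\[
I(r)\le rI'(r)+rL'(r)\quad\mbox{for almost every }r.
\]
That is, $(I/r)'\ge-L'/r$. Integration gives (\ref{mono}).\hfill$\Box$

\begin{Lm}\label{lm-eps}
There is $\ep_0\in(0,1/16]$ with the following property. Let $\vP$ be a weak conformal immersion of a neighbourhood of $\overline{B_1}$, isothermic for $z^Ndz^2$, with $\int_{B_1}(E+|\nabla\la|^2)\le\ep_0$. Then
\begin{equation}\label{morrey}
\int_{B_r(x)}(E+|\nabla\la|^2)\le C_N\,r\qquad\mbox{for }|x|<1/4,\ r\le1/4,
\end{equation}
and $[\nabla\vP]_{C^{0,1/2}(B_{1/8})}\le C_N\sup_{B_1}e^\la$.\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lm-eps}.} Let $I_x(r)$ and $L_x(r)$ be the integrals of $E$ and $|\nabla\la|^2$ over $B_r(x)\subset B_1$. Write $\la=v+h$ on $B_r(x)$ as in (\ref{MS}). Then
\[
\int_{B_r(x)}|\nabla h|^2\le2L_x(r)+CI_x(r)^2 .
\]
Since $|\nabla h|^2$ is subharmonic,
\begin{equation}\label{Ldec}
L_x(\tau r)\le4\tau^2L_x(r)+CI_x(r)^2\qquad\mbox{for }0<\tau<1 .
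\end{equation}
Iterating (\ref{Ldec}) with a fixed $\tau$ such that $4\tau^2\le\frac12\tau^{3/2}$, we see that
\begin{equation}\label{impl}
I_x(r)\le C'r^{3/4}\ \mbox{ for all }r\le\tfrac14\qquad\Longrightarrow\qquad L_x(r)\le C''r^{3/2}\ \mbox{ for all }r\le\tfrac14,
\end{equation}
where $C''$ depends only on $C'$ and $m$.

\medskip

{\bf Discs centred at the origin.} Expanding $\p_zh$ in a power series gives
\[
\int_{B_r}\frac{|\nabla h|^2}{|z|}\le\frac2r\int_{B_r}|\nabla h|^2 .
\]
Hence (\ref{mono}) yields
\[
I_0(\tau r)\le\tau I_0(r)+2\tau r\int_{B_r}\frac{|\nabla h|^2}{|z|}+2\int_{B_r}|\nabla v|^2\le\tau I_0(r)+8\tau L_0(r)+CI_0(r)^2 .
\]
Adding (\ref{Ldec}), we find that $G=I_0+L_0$ satisfies
\[
G(\tau r)\le12\tau\,G(r)+C_1G(r)^2 .
\]
Fix $\tau$ with $12\tau\le\frac12\tau^{3/4}$, and then $\ep_0$ with $C_1\ep_0\le\frac12\tau^{3/4}$. Iteration gives $G(r)\le Cr^{3/4}$. By (\ref{impl}), $L_0(r)\le Cr^{3/2}$, and therefore $\int_{B_1}|\nabla\la|^2/|z|\le C$. Using (\ref{mono}) once more, we obtain
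\begin{equation}\label{origin}
I_0(r)\le Cr\qquad\mbox{for }r\le1 .
\end{equation}

{\bf Other centres.} Let $0<|x|<1/4$. Choose $c=c(N)\in(0,1)$ so small that the following two conditions hold on $B_{c|x|}(x)$:
\begin{itemize}
\item the primitive $w$ of $z^{N/2}$ with $w(x)=0$ satisfies $|w'/w'(x)-1|\le1/2$;
\item $\int_{B_{c|x|}(x)}|\nabla(\frac N2\log|z|)|^2\le1/16$.
\end{itemize}
Then $w$ is a principal chart on this disc. After a dilation its image contains $\overline{Q_1}$, and $Q_1$ corresponds to a neighbourhood of $x$ of size comparable to $|x|$, with constants depending on $N$.

In this chart $\delta^2\le2\ep_0+1/8\le1/4$ and $\ep^2\le I_0(2|x|)$. By (\ref{W22}) and (\ref{origin}) there is $c'=c'(N)>0$ such that
\[
I_x(r)\le C_N\,\frac r{|x|}\,I_0(2|x|)\le C_N\,r\qquad\mbox{for }r\le c'|x| .
\]
For $c'|x|<r\le1/4$ we have $I_x(r)\le I_0(r+|x|)\le C_Nr$.

Together with (\ref{impl}), this proves (\ref{morrey}). The H\"older estimate follows from the last identity in (\ref{basic}) and Morrey's Dirichlet growth theorem.\hfill$\Box$

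\medskip

\noindent{\bf Proof of Theorem \ref{th-reg}.} Around any point of $\Sigma$, a suitably dilated normal chart satisfies the hypothesis of Lemma \ref{lm-eps}. This gives the $C^{1,1/2}$ regularity. The other assertions are contained in Proposition \ref{pr}.\hfill$\Box$

\section{Proof of the Main Theorem \ref{th-main}.}

By (\ref{basic}) and the Gauss--Bonnet formula, the total curvatures $\int_\Sigma|d\vn_k|^2_{g_k}dvol_{g_k}$ are bounded. After extraction we have, as measures on $\Sigma$,
\[
|\vA_{i,k}|^2dx\wto\mu^i\quad(i=1,2),\qquad K_k\,dvol_{g_k}\wto\kappa .
\]
Then $\mu:=\mu^1+\mu^2$ is the limit of $|d\vn_k|^2_{g_k}dvol_{g_k}$, and $2|\kappa|\le\mu$. We set $\alpha(p):=\mu(\{p\})$.

Since $g_k^0\to g^0_\infty$ smoothly, around each $p$ there are conformal charts for $g^0_k$ which converge smoothly to a conformal chart for $g^0_\infty$ centred at $p$ (see \cite[Section 4]{KL}). We always read $\vx_k$ in such converging charts.

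If $p$ is not a collision point, these charts can be chosen normal for $q_k$, with the same exponent $N=N(p)$ for all large $k$. Indeed, by Hurwitz's theorem and after small translations, $q_k=z^N\psi_k(z)\,dz^2$ with $\psi_k\to\psi_\infty$ and $\psi_\infty(0)\ne0$. The equation
\[
\frac2{N+2}\,\zeta_k^{(N+2)/2}=\int_0^z\sqrt{s^N\psi_k(s)}\,ds
\]
then defines converging charts $\zeta_k$ in which $q_k=\zeta_k^Nd\zeta_k^2$.

\medskip

{\bf Step 1: points with little concentration.} We claim that there is $\ep_1>0$ with the following property. If $p$ is not a collision point and $\alpha(p)<\ep_1$, then, in suitably dilated normal charts at $p$ and for large $k$,
\begin{equation}\label{small}
\|\la_k\|_{L^\infty(B_1)}\le C',\qquad\int_{B_1}(E_k+|\nabla\la_k|^2)\le\ep_0,
\end{equation}
with $C'$ independent of $k$.

Choose the charts so that $\mu(\overline{B_1})<\ep_1\le2\pi$ and $\overline{B_1}\setminus\{0\}$ does not meet $S_0$. Write $\la_k=v_k+h_k$ on $B_1$ as in (\ref{MS}). By Theorem \ref{th-weak}, $\la_k$ is uniformly bounded near $\p B_{1/2}$, and hence so is $h_k$. By the maximum principle $h_k$ is uniformly bounded on $B_{1/2}$, so $\nabla h_k$ is uniformly bounded on $B_{1/4}$. Thus $\la_k$ is uniformly bounded on $B_{1/2}$, and
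\[
\int_{B_r}(E_k+|\nabla\la_k|^2)\le\ep_1+C\ep_1^2+C'r^2\qquad\mbox{for }r\le1/4 .
\]
It suffices to fix $\ep_1$ with $\ep_1+C\ep_1^2\le\ep_0/2$, to take $r$ small, and to dilate.

By (\ref{small}), (\ref{basic}) and Lemma \ref{lm-eps}, the sequence $\vx_k$ is bounded in $C^{1,1/2}\cap W^{2,2}$ near $p$. It therefore converges there in $C^{1,\beta}$ for $\beta<1/2$, and weakly in $W^{2,2}$.

\medskip

{\bf Step 2: the diffuse part.} Assume that $q_\infty(p)\ne0$ and $\alpha(p)<\ep_1$. By (\ref{small}) and (\ref{W22}), $\la_k$ is bounded in $W^{2,2}$ on a square around $p$, in converging principal charts. On this square,
\begin{equation}\label{strong}
\nabla\la_k\to\nabla\la_\infty\quad\mbox{strongly in }L^2,\qquad\K_k\wto\K_\infty\quad\mbox{weakly in }L^2 .
\end{equation}
Since $\la_k\to\la_\infty$ uniformly, $K_k\wto K_\infty$ weakly in $L^2$ as well. By Step 1, $\vA_{i,k}\wto\vA_{i,\infty}$ weakly in $L^2$, so that
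\[
\nu^i:=\mu^i-|\vA_{i,\infty}|^2dx\ge0 .
\]

Proposition \ref{pr} shows that (\ref{entropy}) holds for each $\vx_k$ and also for $\vx_\infty$. We pass to the limit in the identities for $\vx_k$, using (\ref{strong}), and subtract the identities for $\vx_\infty$. This gives
\[
\p_2\nu^1=0,\qquad\p_1\nu^2=0,
\]
which is (\ref{product}). In particular, $\mu$ has no atom near $p$.

Let $S$ be the union of $S_0$, of the zeros of $q_\infty$ and of the points where $\alpha\ge\ep_1$. This set is finite and contains $P$. We have just defined $\nu^1$ and $\nu^2$ on $\Sigma\setminus S$, and we extend them by $\nu^i(S)=0$. Then (\ref{defect}) holds with the sum taken over $S$. Moreover $\kappa=K_\infty\,dvol_{g_\infty}$ on $\Sigma\setminus S$.

\medskip

{\bf Step 3: the atoms.} Let $p\in S$ and write $\theta,N,\alpha$ for $\theta(p),N(p),\alpha(p)$. Choose converging charts such that $\overline{B_1}\setminus\{0\}$ does not meet $S$, and choose them normal if $p$ is not a collision point. A converging change of charts modifies $\la_k$ by smoothly converging functions. So (\ref{strong}) gives $\nabla\la_k\to\nabla\la_\infty$ in $L^2_{loc}(B_1\setminus\{0\})$.

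Let $D_s:=\{s\le|z|\le2s\}$. Since $\mu$ is finite and $\omega$ in (\ref{branch}) belongs to $W^{1,2}$,
\begin{equation}\label{neck}
\lim_{s\to0}\ \limsup_{k\to\infty}\int_{D_s}\Big(E_k+\big|\nabla\la_k-\theta\,\nabla\log|z|\big|^2\Big)\,dx=0 .
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_s(z)=\chi(|z|/s)$. By (\ref{neck}),
\[
\kappa(\{p\})=\lim_{s\to0}\lim_{k\to\infty}\int\nabla\chi_s\cdot\nabla\la_k\,dx=2\pi\theta\int_0^\infty\chi'\,dr=-2\pi\theta .
\]
Since $2|\kappa|\le\mu$, this gives $\alpha\ge4\pi\theta$. By the third identity in (\ref{basic}), it also gives (\ref{defectW}) with the sum taken over $S$.

Now suppose that $p$ is not a collision point. Apply (\ref{poh}) to $\vx_k$ with the cut-off $\chi_s$, and let first $k\to\infty$ and then $s\to0$. The left-hand side tends to $(N+2)\alpha+4\pi N\theta$. On the right-hand side, $r\chi_s'$ is uniformly bounded and supported in $D_s$, and $0\le M_k\le E_k$. By (\ref{neck}) this side tends to
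\[
-2\int r\chi_s'\ \frac{\theta^2}{r^2}\,dx=4\pi\theta^2 .
\]
Therefore
\begin{equation}\label{formula}
(N+2)\,\alpha=4\pi\,\theta\,(\theta-N).
\end{equation}
If $\theta>0$, the inequality $\alpha\ge4\pi\theta$ forces $\theta\ge2N+2$. This proves (\ref{atom}).

If $\theta=0$, then (\ref{formula}) gives $\alpha=0$. Thus $\alpha$ and $\theta$ vanish outside $P$, and the sums in (\ref{defect}) and (\ref{defectW}) reduce to $P$. Step 1 now applies at every point of $\Sigma\setminus P$, which proves i). Step 2 applies at every such point where $q_\infty\neq0$, which proves ii).

\medskip

{\bf Step 4: the branching order is even.} Let $p\in S$ be arbitrary, and keep the charts of Step 3. We first construct a parallel normal frame for $\vx_k$ on $B_1$.

By Theorem \ref{th-reg}, $\pi_{\vn_k}$ is continuous and in $W^{1,2}$ on $\overline{B_1}$. Approximate it uniformly by a smooth field of projections and take a smooth frame of the approximating bundle. Projecting this frame and orthonormalizing it, we get an orthonormal normal frame $\vn_1,\dots,\vn_{m-2}$ of class $W^{1,2}$. The forms $\Omega_{ab}=\vn_a\cdot d\vn_b\in L^2$ satisfy, in the sense of distributions,
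\[
(d\Omega+\Omega\wedge\Omega)_{ab}=\sum_{i=1}^2(\ve_i\cdot d\vn_a)\wedge(\ve_i\cdot d\vn_b).
\]
The right-hand side is an $L^1$ form which does not depend on the choice of orthonormal tangent frame. It vanishes almost everywhere, since in a principal chart $\ve_i\cdot d\vn_a=-(\vA_i\cdot\vn_a)\,dx_i$.

Litzinger \cite{Li} proved that, if $\Omega$ is an antisymmetric matrix of $L^2$ one-forms on a disc with $d\Omega+\Omega\wedge\Omega=0$, then $dO+\Omega O=0$ has a $W^{1,2}_{loc}$ solution $O$ with values in the rotation group. Rotating the frame by $O$, we may assume that $\Omega=0$. After changing the sign of $\vn_1$ if necessary,
\[
\mathcal F_k:=(\ve_1,\ve_2,\vn_1,\dots,\vn_{m-2})\in W^{1,2}_{loc}(B_1,SO(m)),\qquad\ve_i=e^{-\la_k}\p_i\vx_k .
\]
In dimension two, smooth maps into $SO(m)$ are dense among $W^{1,2}$ maps \cite{SU}. So for almost every $\rho$ the loop $\gamma(t):=\mathcal F_k(\rho e^{it})$ is absolutely continuous and null-homotopic.

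We now compute $\gamma^{-1}\dot\gamma$. Its entry $\ve_2\cdot\p_t\ve_1$ equals $\rho\,\p_r\la_k$. Its tangent-normal entries are bounded by $C\rho\sqrt{E_k}$, and its normal-normal entries vanish. Let $J$ be the generator of the rotations in the first two coordinates. By the Cauchy--Schwarz inequality and (\ref{neck}), we can choose $s$ small, then $k$ large, and then $\rho\in(s,2s)$ as above, so that
\[
\int_0^{2\pi}|\gamma^{-1}\dot\gamma-\theta J|\,dt
\]
is as small as we wish. The closed loop $\gamma(t)\exp(-\theta tJ)$ is then short, hence null-homotopic. It follows that $t\mapsto\exp(\theta tJ)$ is null-homotopic. For $m\ge3$ the loop $\exp(tJ)$ generates $\pi_1(SO(m))=\Z/2\Z$. Hence $\theta$ is even, and Theorem \ref{th-main} is proved.\hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{co}.} On a torus, $q_\infty$ has no zeros. So (\ref{atom}) gives $\alpha=2\pi\theta^2=8\pi j_p^2$, and a) follows by taking total masses in (\ref{defectW}).

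For b), a branch point has $\theta\ge2$. By (\ref{LY}) and lower semicontinuity it would force $\liminf_kW(\vP_k)\ge W(\vx_\infty)\ge12\pi$. So there is no branch point. If there is no collision point either, then $P$ is empty and i) applies on all of $\Sigma$.\hfill$\Box$

\section{Examples.}\label{sec-ex}

\subsection{Optimality of the regularity.}

Rotate a closed unit speed $W^{2,2}$ curve $(\varrho(s),\zeta(s))$, with $\varrho>0$, about the axis $\varrho=0$. The result is a weak global isothermic torus in $\R^3$, as observed in \cite{R1}. Its Gauss curvature is $\pm\zeta'/\varrho$ times the curvature of the profile.

Choose the profile so that, near a point where $\zeta'\ne0$, its curvature is $s^{-1/2}|\log s|^{-1}$ for small $s>0$. This function is in $L^2$. The torus is not $C^{1,\beta}$ for any $\beta>1/2$, and $K\notin L^\ell$ for any $\ell>2$.

\subsection{Arbitrary diffuse defect measures.}

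Let $\nu_1,\nu_2$ be nonnegative finite measures on $\R/2\pi\Z$. For $i=1,2$ choose smooth positive functions $\rho_k$ with $\rho_k\,ds\wto\nu_i$, and set
\[
u_k(s)=\ell_k^{-2}\sqrt{2\rho_k(s)}\,\sin(\ell_ks).
\]
If the integers $\ell_k$ grow fast enough, then $u_k\to0$ in $C^1$, $u_k''\wto0$ in $L^2$ and $(u_k'')^2ds\wto\nu_i$.

The curve $(1+u_k)e^{is}$ has curvature $1-u_k''+o(1)$ in $L^2$. Rescale it to length $2\pi$ and parametrize it by arc length. This gives curves $\gamma^i_k$ converging to the unit circle, with $|\ddot\gamma^i_k|^2ds\wto ds+\nu_i$.

The smooth tori $(\gamma^1_k(x_1),\gamma^2_k(x_2))$ in $\R^4$ have $\la=0$ and vanishing mixed derivative. They are thus isothermic for $dz^2$, and they realize (\ref{product}) with the given $\nu_1$ and $\nu_2$.

\subsection{Closed tori with atoms.}

We use Darboux transforms of a homogeneous torus. This construction is classical (see \cite{HP}), and tori of this kind were studied by Bernstein \cite{Be}. We need one explicit degenerating family.

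On $(\R/2\pi\Z)^2$ consider $\vec f=(\frac12e^{2ix},e^{iy})\in\C^2=\R^4$, with the orthonormal frame
\[
\vt_1=\p_x\vec f,\qquad\vt_2=\p_y\vec f,\qquad\vn_1=(-e^{2ix},0),\qquad\vn_2=(0,-e^{iy}).
\]
For $(A,B)$ near $(12,3)$ on the ellipse $A^2+4B^2=180$, put
\[
u=16-A\cos x,\qquad v=-1-B\cos2y,\qquad\vF=u'\,\vt_1+(8-2u)\,\vn_1+v'\,\vt_2-(4+v)\,\vn_2 .
\]
Direct computation gives
\[
\p_x\vF=3u\,\vt_1,\qquad\p_y\vF=-3v\,\vt_2,\qquad|\vF|^2=3(u^2-v^2),\qquad\vec f\cdot\vF=u+v .
\]
Let $\ep:=|A-4B|$. Then $225-(A+B)^2=\ep^2/4$, so $A+B\le15$ and $u-v\ge2$. If $r$ denotes the distance to $\{(0,0),(0,\pi)\}$, then for some $c>0$
\begin{equation}\label{exb}
u+v\ge c\,(\ep^2+r^2),\qquad|\vF\cdot\vn_1|+|\vF\cdot\vn_2|\le C\,(\ep+r^2).
\end{equation}

Define
\[
\vec\Psi:=\vec f-\frac{2\,\vF}{3(u-v)}.
\]
This map is smooth in $(x,y,A,B)$, and $|\vec\Psi|^2=|\vec f|^2=5/4$. For $\ep>0$ let $\mathcal R$ be the reflection in the hyperplane $\vF^\perp$. One finds
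\[
\p_x\vec\Psi=-\frac{u+v}{u-v}\,\mathcal R\vt_1,\qquad\p_y\vec\Psi=\frac{u+v}{u-v}\,\mathcal R\vt_2,\qquad d(\mathcal R\vn_a)=\mathcal R\Big(d\vn_a-\frac{2\,\vF\cdot\vn_a}{|\vF|^2}\,d\vF\Big).
\]
The first two formulas show that $\vec\Psi$ is a conformal immersion with normal frame $\mathcal R\vn_1,\mathcal R\vn_2$. The third shows that $\p_x(\mathcal R\vn_a)$ is parallel to $\p_x\vec\Psi$, so $\vec\Psi$ is isothermic for $dz^2$. Together with (\ref{exb}) it also gives
\[
E\le C\Big(1+\frac{\ep^2}{(\ep^2+r^2)^2}\Big).
\]
Hence the total curvature stays bounded as $\ep\to0$.

At $\ep=0$ we have $u+v=12(1-\cos x)+3(1-\cos2y)$. So the limit has two branch points of order $2$. By (\ref{atom}), each of them carries an atom of mass $8\pi$. The tori lie in a $3$-sphere. Stereographic projection from a point outside the limiting surface gives an example in $\R^3$.

\subsection{Zeros of the differential and collisions.}

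For coprime polynomials $\phi,\psi$ consider the minimal disc in $\R^3$ defined by
\[
\p_z\vP=\tfrac12\big(\psi^2-\phi^2,\ i(\psi^2+\phi^2),\ 2\phi\psi\big).
\]
It has $e^\la=|\phi|^2+|\psi|^2$ and Gauss map $\phi/\psi$, and it is isothermic for $(\phi'\psi-\phi\psi')\,dz^2$.

Take first $(\phi,\psi)=(z^{N+1},\ep^{N+1})$ and let $\ep\to0$. The differential is a positive multiple of $z^Ndz^2$. We get $\theta=2N+2$ and $\alpha=8\pi(N+1)$. This agrees with (\ref{atom}) and attains the lower bound on $\theta$, for every $N$.

Take instead $(\phi,\psi)=(z^2,\ep(z+\ep))$. The differential is a positive multiple of $z(z+2\ep)\,dz^2$, so two simple zeros collide. Here $N=2$ and $\theta=4$. The Gauss map is a fixed rational function of $z/\ep$ of degree two, so $\alpha=16\pi$. Formula (\ref{atom}) would give $8\pi$. Collision points must therefore be excluded from the local statement.

\end{document}
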